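# Small Cores Do Not Rescue Stable Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-to-one matching with incomplete information. For any cardinal utility scale, there are economies in which the stable matching is unique with probability arbitrarily close to one, yet every undominated equilibrium of every stable mechanism is unstable with probability arbitrarily close to one. Even uniqueness in every state does not rule out such equilibria for any stable mechanism. A mechanism that is not required to be stable avoids both failures.

## 1. Introduction

### 1.1. Overview

This paper shows that small cores do not protect any stable clearinghouse from unstable outcomes. A stable mechanism selects a matching that is stable for the preferences participants report. Its purpose is a matching that is stable for the preferences they have. The two can differ, since no stable mechanism is strategy-proof (Roth, 1982). The standard reassurance is that misreporting pays only when there are several stable matchings, and that multiplicity is limited both in data (Roth and Peranson, 1999) and in models of large markets.

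Fernandez, Rudov and Yariv (2022), henceforth FRY, exposed a gap in this argument. With incomplete information, Deferred Acceptance (DA) can have unstable equilibria even if every state has a unique stable matching. Their results leave a designer two hopes. Truthful reporting remains an equilibrium in their economies, so participants may coordinate on it. And their analysis covers DA and the quantile stable mechanisms, so some other stable mechanism may do better.

Our main result removes both hopes. We construct economies in which multiple stable matchings are arbitrarily unlikely, but *every* undominated equilibrium of *every* stable mechanism is unstable with probability close to one (Theorem 1). The mechanism may randomize, solicit cardinal utilities or beliefs, and be tailored to the prior. The result holds for any utility scale, including one in which agents are nearly indifferent among their acceptable partners. If the stable matching is unique in *every* state, truthful reporting is an equilibrium. Still, there is a single such economy in which every stable mechanism also has a proper equilibrium that is unstable with probability close to one (Theorem 2).

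The failure comes from requiring stability for reported preferences. If that requirement is dropped, a prior-free mechanism makes every equilibrium stable with probability close to one whenever multiplicity is rare enough (Proposition 2). In our economies, a designer who wants stable outcomes must use a mechanism that is not stable.

### 1.2. Related Literature

Roth (1989) gives an economy in which no mechanism has an equilibrium that is stable in every state. There, multiple stable matchings are likely. We show that, for stable mechanisms, the failure can be nearly certain while multiplicity vanishes. Ehlers and Massó (2007) relate singleton cores to truthful reporting being an ordinal Bayesian equilibrium. Arnosti, Immorlica and Lucier (2015) prove impossibility results for interim and ex-ante notions of stability.

Immorlica and Mahdian (2005), Kojima and Pathak (2009), Lee (2017), and Ashlagi, Kanoria and Leshno (2017) find little scope for manipulation in large random markets. Truthful reporting is an approximate ex-ante equilibrium in our economies too, but no undominated equilibrium has a similar outcome.

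FRY is the closest work. We take from it the idea that one agent's omission of a partner can create a preference cycle for others. We combine this idea with contagion through higher-order beliefs, as in Rubinstein (1989) and Kajii and Morris (1997). Oury and Tercieux (2012) and Pei and Strulovici (2021) study implementation under related perturbations.

Proposition 2 adapts the mechanism of Abreu and Matsushima (1992), whose robust versions appear in Bergemann and Morris (2009) and Artemov, Kunimoto and Serrano (2013). In place of fines it uses agent-specific punishments, in the spirit of Abreu, Dutta and Smith (1994).

## 2. The Model

### 2.1. The Matching Economy

There are finite sets $F$ of firms and $W$ of workers, each with at least two agents. A *list* ranks some subset of the other side, with being unmatched ranked just below it. A matching is *stable for a profile of lists* if matched agents list each other and no firm and worker both rank each other above their assignments.

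Each agent has finitely many *types*. A type specifies a utility for each potential partner and may carry further information. Being unmatched yields zero. *Acceptable* partners yield distinct positive utilities, and all others yield negative utility. A type's *true list* ranks its acceptable partners by utility, and its *favorite* is the first of them. A type is *simple* if it has at most one acceptable partner, and *idle* if it has none.

A *state* is a profile of types, and an *economy* $\mathcal E$ is a common prior over states. We describe priors by unnormalized weights. The *multiplicity* $m(\mathcal E)$ is the probability that the true lists admit more than one stable matching. An outcome is *stable* if it is stable for the true lists.

We use three classical facts:

- DA yields a stable matching, whatever the order of proposals (Gale and Shapley, 1962).
- DA is strategy-proof for the proposing side (Dubins and Freedman, 1981; Roth, 1982).
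- All stable matchings match the same set of agents (the Rural Hospital Theorem; McVitie and Wilson, 1970).

### 2.2. The Game and Equilibrium Concept

A *mechanism* gives each agent a finite set of messages and maps each message profile to a lottery over matchings. Agents learn their own types and send messages simultaneously.

**Definition 1.** A mechanism is *stable* if each message carries a list, every list is carried by some message, and the outcome is always stable for the lists carried by the messages sent.

*Equilibrium* means Bayesian Nash equilibrium, possibly in mixed strategies. An equilibrium is *undominated* if no type uses a message that is weakly dominated for it. Proper equilibria (Myerson, 1978), with each type treated as a player, exist and are undominated. In a *$\gamma$-equilibrium*, no type can raise its conditional expected utility by more than $\gamma$.

### 2.3. Preference Assumptions

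A *scale* consists of numbers $v_1>v_2>\dots>0>v_-$. An economy *follows* the scale if every type receives $v_r$ from the $r$-th partner on its true list and $v_-$ from each unacceptable partner. We fix the scale before letting multiplicity vanish. Otherwise, one could make a rare conflict matter simply by inflating its stakes.

Our constructions use *cycles*: four agents placed around a circle, alternating between the two sides. If each lists only his successor and then his predecessor, both perfect matchings of the cycle are stable. Each member can then secure his successor by listing no one else, but two consecutive members cannot both have their successors.

## 3. Motivating Example

We begin with a small market in which favorites are much more valuable than other partners.

**Example 1.** Let $\gamma=10^{-5}$. There are four firms, four workers, and *levels* $k=1,\dots,K$, with $K\ge2$. The agents are split into cycles as follows:

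$$\text{odd levels: } (f_1,w_1,f_2,w_2),\ (f_3,w_3,f_4,w_4);\qquad \text{even levels: } (f_1,w_3,f_2,w_4),\ (f_3,w_1,f_4,w_2).$$

Each firm and worker share a cycle at exactly one parity. An agent's *level-$k$ type* knows $k$. It receives $1$ from his level-$k$ successor, $\gamma$ from his successor at the other parity, $\gamma/2$ from his level-$k$ predecessor, and $-1$ from anyone else.

*Tests.* For each $k\ge2$ and each agent $i$ there is a level-$k$ test of $i$. Let $b$ be $i$'s predecessor at level $k-1$, and let $Q$ be the level-$k$ cycle containing $b$. Then $i\notin Q$. In the test's *full state*, $i$ has his level-$(k-1)$ type, the members of $Q$ have their level-$k$ types, and everyone else is idle.

Fix two consecutive members of $Q$. The test has two further states, each obtained by making one of these two idle. All three states have weight $2^k$. An idle agent knows which test is being run, and nothing more. At level 1 there is a single test, the *seed*, built in the same way from $(f_1,w_1,f_2,w_2)$ but with no tested agent.

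*Final states.* There are two, each of weight $80\cdot2^K$. In one, all workers have their level-$K$ types, and each firm finds only her level-$K$ successor acceptable, with utilities $1$ and $-1$. In the other, the sides are exchanged. △

In a full state, each member of $Q$ finds one agent outside $Q$ acceptable. That agent is $i$ for $b$, and is idle for the other three. Since $b$ prefers $i$ to her predecessor, the pair $(i,b)$ blocks one of the cycle's two matchings. Only the seed therefore has multiple stable matchings.

The seed's conflict forces someone to omit his predecessor with substantial probability. That agent cannot distinguish the seed from the test in which he is tested. There, his omission creates a conflict in the next cycle, which forces another omission. The weights double at each level, so the omissions end up affecting likely states.

**Proposition 1.** *In Example 1, $m(\mathcal E)\le2^{-K}$, and every $\gamma$-equilibrium of every stable mechanism is unstable with probability at least $0.36$.*

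*Moreover, fix $\varepsilon>0$ and merge sufficiently many independent copies of the example, with partners from other copies yielding $-1$. In every $\gamma$-equilibrium of every stable mechanism, with probability at least $1-\varepsilon$, at least $1/24$ of all agents have an unacceptable partner or belong to a blocking pair. The number of copies does not depend on $K$.*

No equilibrium refinement is needed here, and adding a little noise to the mechanism does not help. Suppose a mechanism is stable for the submitted lists with probability at least $1-\gamma/4$ at every message profile. Replacing its other outcomes by that of DA moves each payoff by at most $\gamma/2$. Its equilibria thus become $\gamma$-equilibria of a stable mechanism, and so they are unstable with probability above $1/3$.

## 4. Stable Equilibrium Outcomes

Rare multiplicity is not an obstacle for mechanisms in general. Call utilities *$\delta$-separated* if they lie in $[-1,1]$, every partner's utility is at least $\delta$ from zero, and the utilities of any two acceptable partners differ by at least $\delta$.

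**Proposition 2.** *Fix $F$, $W$, and $\delta,\eta\in(0,1)$. There are a mechanism and a constant $B$ such that, in every economy $\mathcal E$ with $\delta$-separated utilities, every equilibrium is stable with probability at least $1-\eta-B\,m(\mathcal E)$.*

Each agent submits a reference list and a sequence of further lists. The mechanism usually runs DA on a randomly chosen term of the sequence. With small probability it instead runs lotteries that reward a truthful reference list and penalize the first agent to depart from his own. These lotteries can match agents who find each other unacceptable.

## 5. Fragility Results

We now show that every stable mechanism fails, whatever the utility scale.

**Theorem 1.** *Fix a scale and $\varepsilon>0$. There are sets $F$ and $W$ with the following property. For every $\varepsilon'>0$, some economy on $F$ and $W$ follows the scale and has multiplicity at most $\varepsilon'$, and in it every undominated equilibrium of every stable mechanism is unstable with probability at least $1-\varepsilon$.*

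The market is fixed as $\varepsilon'$ shrinks, so it involves only finitely many utility values. After rescaling, Proposition 2 applies. For small $\varepsilon'$, one prior-free mechanism therefore makes every equilibrium of these same economies *stable* with probability at least $1-\varepsilon$.

When a favorite is barely better than a second choice, omitting the latter is worthwhile only if a conflict is nearly certain and the omission is rarely tested. The proof arranges both. Each test samples a small fraction of many cycles, and a single omission in the sample creates conflicts in many new cycles. Thus each agent is rarely tested, while some sampled agent almost surely omits a partner. We never need to know which agent that is, which is why the mechanism's selection among stable matchings is irrelevant.

The seed can be removed if the last level feeds back into the first.

**Theorem 2.** *Fix a scale and $\varepsilon>0$. There is an economy that follows the scale and has a unique stable matching in every state, in which every stable mechanism has a proper equilibrium that is unstable with probability at least $1-\varepsilon$.*

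FRY show that no quantile stable mechanism guarantees stable outcomes when cores are singletons. Theorem 2 extends this to all stable mechanisms, with one economy serving for all of them.

Our economies have private information on both sides, correlated types, and some unacceptable pairs. The markets in the two theorems are large, and only a small share of their agents need block. Proposition 1 gives a fixed share, for a particular scale. We do not know whether an analogue of Theorem 1 holds with independent types.

## Appendix – Proofs

Given the lists $R_{-i}$ of the other agents, say that $a$ is *within reach* of $i$ if every stable matching pairs them when $i$ lists only $a$.

**Lemma 1.**

1. *Suppose that, for some $R_i$, a matching stable for $(R_i,R_{-i})$ either pairs $i$ with $a$, or leaves $a$ unmatched although $a$ lists $i$. Then $a$ is within reach of $i$.*
2. *In an undominated equilibrium of a stable mechanism, simple types submit their true lists.*
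3. *If the true lists have a unique stable matching and the others submit their true lists, no agent gains by misreporting to a stable mechanism.*

**Proof.** (1) In the first case, the matching remains stable when $i$ lists only $a$, and the Rural Hospital Theorem gives the claim.

In the second case, suppose some stable matching leaves $i$ unmatched when he lists only $a$. Then $a$ is matched in it, and it is stable in the market without $i$. Run DA on $(R_i,R_{-i})$ with $i$'s side proposing and $i$ entering last. By the Rural Hospital Theorem, $a$ holds an offer when $i$ enters, so she ends up matched. She is then matched in every stable matching of $(R_i,R_{-i})$, a contradiction.

(2) The true list never yields an unacceptable partner. By (1), it yields the acceptable partner whenever any message can. Any other list omits the acceptable partner or includes an unacceptable one. It does strictly worse when that partner lists only $i$ and all remaining lists are empty.

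(3) Suppose a misreport can yield $a$. By (1), listing only $a$ yields $a$ under DA with $i$'s side proposing. By strategy-proofness, $i$ weakly prefers his assignment in the unique stable matching to $a$. He also weakly prefers it to being unmatched. ∎

We will also use the following consequence of the Rural Hospital Theorem: the symmetric difference of two distinct stable matchings contains a closed path of mutually acceptable pairs, alternating between the two matchings.

### Proof of Proposition 1

Closed paths of mutually acceptable pairs occur only in full states, where the only one is $Q$. Outside the seed, $(i,b)$ blocks the perfect matching of $Q$ that gives $b$ her predecessor. So only the seed's full state, of weight $2$, has multiple stable matchings. The total weight lies between $160\cdot2^K$ and $208\cdot2^K$, which gives $m(\mathcal E)\le2^{-K}$.

Fix a stable mechanism and a $\gamma$-equilibrium. We consider one copy of the example and allow any number of others to be present.

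*Step 1.* Call an agent *disappointed* if he has an unacceptable partner, or if his favorite is within reach but is not his partner. We claim that each type is disappointed with conditional probability at most $2\gamma$.

Let the type list only its favorite, or nobody if it is idle. By Lemma 1(1), this loses nothing when it was matched with its favorite. It gains at least $1-\gamma$ when it was disappointed, and loses at most $\gamma$ otherwise. The expected gain is thus at least $\Pr(\text{disappointed})-\gamma$, and it cannot exceed $\gamma$.

*Step 2.* Fix a level-$k$ test with cycle $Q$. Let $x$ be the probability that the tested agent omits $b$, with $x=1$ for the seed. Let $q$ be the probability that all four level-$k$ types in $Q$ list their predecessors. We claim that

$$xq\le848\gamma. \tag{1}$$

Draw one message for each type occurring in the test, and draw states and messages for the other copies. Use these same draws in all three states of the test. With probability $xq$, the tested agent, if any, omits $b$ and all four members list their predecessors. We show that in this event, in one of the three states, a level-$k$ member of $Q$ or an idle agent of this copy is disappointed.

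Suppose not. Then idle agents are unmatched, and members of $Q$ can be matched only with their neighbors in $Q$. Write $Q=(a_1,a_2,a_3,a_4)$, where $a_1,a_2$ are the two designated members.

In the state where $a_1$ is idle, $a_4$ can be matched only with $a_3$. She lists $a_3$ and is his favorite, so by Lemma 1(1) he would be disappointed if she were unmatched. Hence $a_3$ and $a_4$ are paired, and $a_2$ is unmatched. Since $a_2$ lists $a_1$, she is within reach of $a_1$. The lists of agents other than $a_1$ are the same in the full state, so she is within his reach there too.

In the same way, the state where $a_2$ is idle shows that $a_3$ is within reach of $a_2$ in the full state. But $a_2$ cannot be matched with both $a_1$ and $a_3$. So $a_1$ or $a_2$ is disappointed in the full state, a contradiction.

A level-$k$ type occurs in at most four level-$k$ tests, and in either one level-$(k+1)$ test or one final state. Its total weight is at most $100\cdot2^k$. By Step 1, its probabilities of disappointment in the three states sum to at most $200\gamma$. Each of the at most eight idle types of this test occurs only in these states, so its sum is at most $6\gamma$. A union bound gives (1).

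*Step 3.* By (1), the seed's cycle has $q<1/16$. If a level-$k$ cycle has $q<1/16$, one of its members omits his predecessor with probability above $1/2$. If $k<K$, applying (1) to the test of that member gives a level-$(k+1)$ cycle with $q\le1696\gamma<1/16$. By induction, some level-$K$ cycle has $q<1/16$.

Write $q=q_Fq_W$, separating this cycle's firms from its workers. Then $(1-q_F)+(1-q_W)\ge1-q>15/16$. So, with probability at least $\frac{80}{208}\cdot\frac{15}{16}>0.36$, a final state occurs and some level-$K$ type $j$ omits his predecessor $b$.

In that event $j$ and $b$ are not paired, although $j$ is $b$'s only acceptable partner. Either $(j,b)$ blocks, or $j$ is matched with an agent of this copy who finds him unacceptable. The outcome is unstable in both cases.

These events depend only on the state and messages within a copy, so they are independent across copies. By Hoeffding's inequality, with enough copies, at least a third of them occur with probability at least $1-\varepsilon$. Each involves at least one of its copy's eight agents. ∎

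### Proof of Proposition 2

Let $N=|F|+|W|$ and $\lambda=\delta/N^3$. We use two lotteries.

The *quiz* on a profile of lists draws an agent uniformly, and then a set of one or two agents from the other side uniformly. It matches him with the member of the set he lists highest, if any, and leaves all others unmatched. An agent's list affects his payoff only when he is drawn. His true list is optimal for every set, and any other list loses at least $\delta$ for some set. A false list therefore costs at least $\lambda$.

The *penalty lottery* takes a profile of lists and at most one *culprit*. It draws a firm–worker pair uniformly. A pair not containing the culprit is matched with probability $1/2$. A pair containing the culprit is matched exactly when the culprit does not list the other member. All others stay unmatched.

Suppose the lists are true, and let $u$ denote agent $j$'s utility. Relative to there being no culprit, being the culprit costs him $\sum_a|u(a)|/(2|F||W|)$. Another agent's being the culprit costs him at most one term of this sum. The sum has at least two terms. So being the culprit is worse for $j$, by at least $\lambda$, than any other designation.

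Set $\phi=\eta\lambda/9$ and fix an integer $T\ge4/(\phi\lambda)$. Agent $i$ submits lists $R_i^0,R_i^1,\dots,R_i^T$. Order the $NT$ *positions* $(k,i)$, $k\ge1$, first by $k$ and then by agent. The culprit is the agent at the first position with $R_i^k\ne R_i^0$, if there is one. The mechanism draws $k\in\{1,\dots,T\}$ uniformly and runs:

- the quiz on $R^0$, with probability $\eta/3$;
- the penalty lottery on $R^0$, with probability $\phi$;
- the quiz on $R^k$, with probability $\eta/3$;
- DA on $R^k$, with the remaining probability, which is at least $1-\eta$.

Correcting a false $R_i^0$ gains at least $\eta\lambda/3$ and loses at most $2\phi<\eta\lambda/3$. So all lists $R_i^0$ are true in equilibrium.

Let $E_0$ be the event that the true lists have multiple stable matchings. Let $E_\ell$ be the event that $E_0$ occurs or one of the first $\ell$ positions holds a false list. Let $(k,j)$ be the $\ell$-th position, and consider the deviation in which $j$ corrects $R_j^k$ whenever it is false.

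On $E_\ell\setminus E_{\ell-1}$, agent $j$ is the culprit, and there are two cases.

- If another agent's $k$-th list is false, $j$ ceases to be the culprit. He gains at least $\phi\lambda-2/T\ge\phi\lambda/2$.
- Otherwise, he loses nothing in DA, by Lemma 1(3), and nothing in the penalty lottery. He gains at least $\eta\lambda/(3T)$ in the quiz.

Let $g>0$ be the smaller of these two bounds. The deviation loses at most $2$ on $E_{\ell-1}$ and changes nothing outside $E_\ell$. Equilibrium thus requires $g\Pr(E_\ell\setminus E_{\ell-1})\le2\Pr(E_{\ell-1})$. Hence $\Pr(E_{NT})\le B\,m(\mathcal E)$ with $B=(1+2/g)^{NT}$. Outside $E_{NT}$, the mechanism runs DA on the true lists with probability at least $1-\eta$. ∎

### The Construction for Theorems 1 and 2

Normalize $v_1=1$ and assume $\varepsilon<1$. Choose, in this order,

$$\rho=1-v_2,\qquad \theta=\rho/16,\qquad L=\lceil2\ln(2/\varepsilon)\rceil,\qquad G=\lceil8L/\varepsilon\rceil,\qquad \pi=2\theta/G,$$

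and an integer $M\ge2$ with $e^{-\pi\theta M/4}\le\theta/4$. Let $K\ge2$ be even. All utilities follow the scale, so it suffices to specify true lists. We first describe one *block* of the market, with a parameter $s\in[0,1]$.

*Agents and cycle types.* For each parity $h\in\{0,1\}$ and side $S\in\{F,W\}$, there is a *family* $(h,S)$ of $M$ cycles. All these cycles are disjoint. Each side $S$ has one further agent $z_S$, its *guard*. In each cycle of family $(h,S)$, one member who is not on side $S$ is designated the *hub*.

For each level $k\in\{1,\dots,K\}$, every member of a cycle of the same parity as $k$ has a *cycle type* of level $k$, which knows $k$. A hub's list is her successor, then $z_S$, then her predecessor. Any other member's list is his successor, then his predecessor.

*Samples.* A *sample* from level $k$ and side $S$ is drawn as follows. Independently for each of the $2M$ cycles of that parity, with probability $\pi$, one of its two members on side $S$ is selected uniformly. Selected agents have their level-$k$ cycle types.

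*Tests.* For each level $k$ and side $S$, the test $(k,S)$ is a distribution over states with total weight $G^k$. All members of family $(k\bmod2,S)$ have their level-$k$ cycle types. A sample is drawn from level $k-1$ and side $S$, where level $0$ means level $K$. The predecessor of each selected agent $i$ has the list $(i,z_S)$. The guard $z_S$ lists these predecessors in a fixed order, followed by the family's $M$ hubs. Everyone else is idle.

The types just assigned to the predecessors and the guard are *relay types* of level $k$. They know only their list and $k$.

The level-1 tests have one modification. With probability $s$, such a test is *seeded*: no sample is drawn and the guard is idle.

*Final states.* For each side $S$, there are final states of total weight $G^{K+1}$. A sample is drawn from level $K$ and side $S$. The predecessor of each selected agent finds only him acceptable. Everyone else is idle.

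*Probes.* Let $t$ be a cycle or relay type of agent $i$, of level $k$. Let $P$ be a set of one or two block members on the other side. In the probe $(t,P)$, agent $i$ has type $t$, the members of $P$ find only $i$ acceptable, and everyone else is idle.

For a relay type, we include every $P$. For a cycle type, we include $P$ if it contains the successor or consists of one unacceptable agent. Each probe has weight $CG^{k+1}$. Here $C=4/\Delta$, and $\Delta$ is the smallest gap between two of the numbers $v_-,0,v_1,\dots,v_{16M+2}$. Simple types know only their lists.

The number of probes per level is bounded independently of $K$. So there is an integer $\Lambda$, independent of $K$, such that the probes and final states together weigh less than $\Lambda G^{K+1}$. Add a state in which everyone is idle to bring this total to exactly $\Lambda G^{K+1}$. Call all these states *survey states*.

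*The economy $\mathcal E_{\mathbf s}$.* Take $J=L\Lambda$ blocks, with parameters $\mathbf s=(s_1,\dots,s_J)$. Agents in different blocks find each other unacceptable. Each test state of each block occurs with its own weight, with all other blocks idle. With a further weight of $\Lambda G^{K+1}$, a *survey* occurs: all blocks independently draw survey states, in proportion to their weights.

Each cycle or relay type thus faces the states of its own block with exactly the weights given above. The tests of one block weigh at most $4G^K$, so

$$\Pr(\text{survey})\ge1-\frac{4J}{\Lambda G}\ge1-\frac\varepsilon2. \tag{2}$$

**Lemma 2.** *Only seeded tests have multiple stable matchings. Hence $m(\mathcal E_{\mathbf s})\le2L/G^K$, and $m(\mathcal E_{\mathbf 0})=0$.*

**Proof.** Survey states have no closed path of mutually acceptable pairs. In an unseeded test, the only such paths are the family's cycles.

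Pair each selected agent with his predecessor, and in each of these cycles give the hub's side their successors. Every mutually acceptable pair contains an agent who now has her favorite, so this matching is stable. It leaves the guard unmatched, so he is unmatched in every stable matching. No stable matching can then pair a hub with her predecessor, since she would block with the guard. Hence two stable matchings cannot differ along a cycle.

Finally, seeded tests weigh at most $2GJ$, out of a total of at least $\Lambda G^{K+1}$. ∎

For the next three lemmas, fix $\mathbf s$, a stable mechanism, and an undominated equilibrium. Simple types are truthful by Lemma 1(2).

**Lemma 3.** *Restricted to its own block, every list submitted by a relay type is its true list. Every list submitted by a cycle type, so restricted, begins with its successor and contains only acceptable partners.*

**Proof.** In each probe of a type, the true list yields the best acceptable member of $P$, if there is one, and otherwise no partner. No message does better. A list violating the lemma has one of three defects, each of which loses at least $\Delta$ in some probe.

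- It includes an unacceptable block member $y$. With $P=\{y\}$, the agent is matched with $y$ or with someone from another block.
- It omits a required acceptable partner $y$. With $P=\{y\}$, the agent has no acceptable partner.
- It ranks a block member $y'$ above a truly better acceptable partner $y$, where $y$ is the successor in the case of a cycle type. With $P=\{y,y'\}$, the agent is matched with $y'$ or with someone from another block.

Outside its probes, a level-$k$ type has weight at most $3G^{k+1}$, and switching to the true list loses at most $1$ in any state. Since $C\Delta>3$, the switch is profitable. ∎

Say that a sample *contains an omission* if some selected agent does not list his predecessor. Call a realization of a test *open* if it is seeded or its sample contains an omission.

**Lemma 4.** *Suppose that, in some block, test $(k,S)$ is open with probability at least $1-\theta$. Then, for some side $S'$, a sample from level $k$ and side $S'$ of that block contains an omission with probability at least $1-\theta/4$.*

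**Proof.** Fix a cycle $Q$ of the test's family. For each member $j$, let $x_j$ be the probability that his level-$k$ type omits his predecessor. We first show that $\sum_{j\in Q}x_j>\theta$.

Suppose not. Let $\Gamma$ be the event that the test is open and all four members list their predecessors. Conditional on the test, $\Gamma$ has probability at least $1-2\theta$.

In a test, the other blocks submit empty lists. By Lemma 3, only mutually acceptable pairs list each other. On $\Gamma$, either the guard is idle, or some agent $b$ has been omitted by the selected agent she precedes. In the second case, $b$ can be matched only with the guard, and the two list each other. Every stable matching then gives the guard a partner he ranks at least as high as $b$, and hence above all hubs.

In both cases, the outcome matches $Q$ perfectly within itself, and replacing this by the other perfect matching of $Q$ preserves stability. By Lemma 1(1), each member's successor is within his reach.

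Take two consecutive members of $Q$. For each separately, consider the deviation in which his level-$k$ type lists only his successor. We add the two gains.

- On $\Gamma$, each deviator gets $1$. In equilibrium, at least one of the two has his predecessor, worth at most $v_2$. The gains sum to at least $\rho$.
- In the rest of the test, each loses at most $1$.
- Each loses at most $1$ in the states where he is selected in a sample. These weigh at most $2\cdot G^{k+1}\pi/2=2\theta G^k$. The factor $2$ covers level $K$, which is sampled both in the final states and in the level-1 tests.
- Neither loses anything in his probes.

The total gain is at least

$$G^k\big[\rho(1-2\theta)-4\theta-4\theta\big]=G^k\rho\left(\tfrac12-2\theta\right)>0.$$

So one of the deviations is profitable, a contradiction.

Thus $\sum_{j\in Q}x_j>\theta$ for each of the family's $M$ cycles. For one side $S'$, the sum of $x_j$ over the family's members on that side exceeds $M\theta/2$. A cycle whose members on that side are $j$ and $j'$ contributes an omission to the sample with probability $\pi(x_j+x_{j'})/2$, independently of other cycles. The probability of no omission is therefore at most $e^{-\pi\theta M/4}\le\theta/4$. ∎

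**Lemma 5.** *Suppose that in every block some level-1 test is open with probability at least $1-\theta$. Then every block has a side whose level-$K$ sample contains an omission with probability at least $1-\theta/4$. Moreover, the outcome is unstable with probability at least $1-\varepsilon$.*

**Proof.** The first claim follows by applying Lemma 4 at levels $1,\dots,K$ in turn.

Conditional on a survey, each block is in a final state containing an omission with probability at least $(1-\theta/4)/\Lambda\ge1/(2\Lambda)$. These events are independent across blocks. Each makes the outcome unstable, because the unique stable matching pairs every selected agent with his predecessor. The probability that none occurs is at most $e^{-J/(2\Lambda)}=e^{-L/2}\le\varepsilon/2$. Combine this with (2). ∎

### Proof of Theorem 1

Take $\mathbf s=(1,\dots,1)$. The level-1 tests are always open, so Lemma 5 applies to every undominated equilibrium of every stable mechanism. The set of agents does not depend on $K$. By Lemma 2, the multiplicity is at most $\varepsilon'$ when $K$ is large. ∎

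### Proof of Theorem 2

Take $K=2$ and the economy $\mathcal E_{\mathbf 0}$. By Lemma 2, it has a unique stable matching in every state. Fix a stable mechanism.

For a strategy profile $\sigma$ and a block $r$, let $y_r(\sigma)$ be the larger, over the two sides, of the probability that a level-$K$ sample contains an omission. Fix a continuous $\psi:[0,1]\to[0,1]$ that equals $1$ on $[0,1-\theta]$ and $0$ on $[1-\theta/2,1]$. Define $\mathbf s(\sigma)$ by $s_r(\sigma)=\psi(y_r(\sigma))$.

Every type occurs in survey states, so it has positive weight for every $\mathbf s$. Its payoff from each message, against $\sigma$ in $\mathcal E_{\mathbf s(\sigma)}$, is therefore continuous in $\sigma$.

We now follow Myerson's (1978) existence argument. Let $n$ bound the number of messages of any agent, and fix $\tau\in(0,1)$. Consider the profiles in which every type gives every message probability at least $\tau^n/n$. Map such a profile $\sigma$ to the set of such profiles satisfying the following condition: whenever one message earns a type strictly less than another, against $\sigma$ in $\mathcal E_{\mathbf s(\sigma)}$, it has at most $\tau$ times the other's probability.

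This set is convex. It is nonempty, since we may weight each message by $\tau$ raised to the number of strictly better messages. The correspondence has a closed graph by continuity. Kakutani's theorem gives a fixed point $\sigma^\tau$.

Let $\sigma$ be the limit of $\sigma^\tau$ along some sequence $\tau\to0$. For small $\tau$, each message used in $\sigma$ is a best response to the totally mixed profile $\sigma^\tau$ in $\mathcal E_{\mathbf s(\sigma^\tau)}$. Hence $\sigma$ is an undominated equilibrium of $\mathcal E_{\mathbf s(\sigma)}$.

In block $r$, some level-1 test is open with probability $s_r+(1-s_r)y_r$. This is at least $1-\theta$, since either $y_r\ge1-\theta$ or $s_r=1$. Lemma 5 then gives $y_r(\sigma)\ge1-\theta/4$ for every $r$, and shows that the outcome is unstable with probability at least $1-\varepsilon$.

It follows that $\mathbf s(\sigma)=\mathbf 0$, and that $\mathbf s(\sigma^\tau)=\mathbf 0$ for small $\tau$ along the sequence. These profiles $\sigma^\tau$ are thus $\tau$-proper equilibria of $\mathcal E_{\mathbf 0}$, and $\sigma$ is a proper equilibrium of $\mathcal E_{\mathbf 0}$. ∎
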